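# Kummer towers and minimal ramification over $\mathbf F_q(t)$

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction
1. Primes in a Kummer tower
2. Central and wild embedding problems
3. The Iwasawa module of a local system
4. Minimal ramification for abelian-by-nilpotent groups
5. Other function fields and examples

## Introduction

Let $k=\mathbf F_q$ be a finite field of characteristic $p$ and let $G$ be a nontrivial finite group. A Galois extension $L/k(t)$ is called *geometric* if $k$ is algebraically closed in $L$. Let $r_q(G)$ be the least number of primes of $k(t)$, the infinite prime included, which ramify in a geometric extension with group $G$. Let $d$ be the minimal number of generators of the prime-to-$p$ part of $G^{ab}$, and set $\delta(G)=\max\{1,d\}$. It is easy to see that $r_q(G)\ge\delta(G)$ (Lemma 1.1.1). L. Bary-Soroker, A. Entin and A. Fehm [BEF] conjectured that
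$$r_q(G)=\delta(G)\tag{$*$}$$
for all $G$ and $q$. A version for $\mathbf F_p(t)$ was proposed earlier by M. DeWitt [DW]. This is the function field form of the minimal ramification conjecture of N. Boston and N. Markin [BM]. In this paper we prove $(*)$ for all nilpotent groups over every finite field. We also prove it, again for every $q$, for a class of solvable groups which contains all metacyclic groups and all metabelian groups on two generators.

Nilpotent groups are the basic test case for minimal ramification. The method of Scholz and Reichardt builds such a group by successive central extensions, and spends new ramified primes as it goes. Over $\mathbf Q$, B. Plans [Pl] bounded the number of primes needed for groups of odd order, and H. Kisilevsky, D. Neftin and J. Sonn ([KS], [KNS]) reached the conjectured number for semiabelian nilpotent groups. Over $k(t)$, the equality $(*)$ is proved in [BEF] for abelian groups and, in many cases, for symmetric and alternating groups. M. Shusterman [Sh] obtained a quantitative version, by means of Hurwitz spaces, when $q$ is prime to $|G|$ and large in terms of $G$. To our knowledge, $(*)$ has not been established for all nilpotent groups over a fixed finite field. Our main result (Theorem 4.2.1) is the following.

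**Theorem.** *Let $q$ be any power of $p$. Suppose that $G$ has normal subgroups $R\subset A$ such that*

(i) *every chief factor of $G$ inside $R$ is central or is a $p$-group;*

(ii) *$A/R$ is abelian and is generated by one conjugacy class of $G/R$;*

(iii) *$G/A$ is nilpotent.*

*Then $r_q(G)=\delta(G)$.*

The case $R=A=1$ is that of nilpotent groups. The ramified primes are explicit. They have the form
$$f_1(t^m),\ \dots,\ f_{\delta(G)}(t^m),$$
where the $f_i$ may be any distinct primitive polynomials of suitably divisible degree. We do not prove $(*)$ for arbitrary $G$, which would solve the inverse Galois problem over $k(t)$.

The proof never adds a ramified prime. When an embedding problem is obstructed, we pull it back along $t\mapsto t^m$. The base remains a projective line and the chosen primes remain prime, while every central obstruction dies (Section 2). For a non-central abelian kernel, we study the first cohomology of the tower as a module over $\mathbf F_\ell[[T]]$ with a semilinear Frobenius. We show that either there is no obstruction, or there are finitely many obstructions and infinitely many classes from which to choose (Section 3). The last section treats function fields of higher genus and gives examples.

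Several ingredients have precedents. Substitutions $t\mapsto t^m$ were used by C. Hall [Ha] and P. Pollack [Po] to produce irreducible polynomials, and by J.-P. Serre [Se] to enlarge covers of the affine line over an algebraically closed field. Killing classes in $H^2$ by going up a $\mathbf Z_\ell$-extension is familiar from Iwasawa theory [NSW]. The module of Section 3 is a mod $\ell$ Mellin transform in the sense of O. Gabber and F. Loeser [GL].

*Notation.* A bar over a $k$-scheme denotes base change to an algebraic closure $\bar k$, and $\varphi\in\operatorname{Gal}(\bar k/k)$ is the $q$-th power map. The letter $\ell$ denotes a prime different from $p$. We write $m\mid N^\infty$ if every prime factor of $m$ divides $N$. Cohomology of schemes is étale cohomology, for which we refer to [Mi]. If $U$ is a connected curve and $B$ is a finite $\pi_1(U)$-module, we regard $B$ also as a sheaf. Then $H^1(\pi_1(U),B)=H^1(U,B)$, and the natural map $H^2(\pi_1(U),B)\to H^2(U,B)$ is injective.

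## 1. Primes in a Kummer tower

**1.1.** *Geometric homomorphisms.* We first recall the lower bound.

**Lemma 1.1.1** (cf. [BEF]). *For $G\ne1$ we have $r_q(G)\ge\delta(G)$.*

*Proof.* Since $\mathbf P^1_{\bar k}$ is simply connected, a nontrivial geometric extension is ramified somewhere. Consider the subextension whose group is the prime-to-$p$ part of $G^{ab}$. It is abelian and tame, so each ramified prime has a single inertia group, which is cyclic. These groups generate the Galois group, because their fixed field is geometric and unramified. $\square$

Let $S$ be a finite nonempty set of closed points of $\mathbf P^1_k$ containing neither $0$ nor $\infty$. For $m$ prime to $p$, let $h_m:\mathbf P^1\to\mathbf P^1$ be the map $t\mapsto t^m$, and put
$$S_m=h_m^{-1}(S),\qquad U_m=\mathbf P^1\setminus S_m .$$
The curve $U_m$ is affine and contains the rational point $\infty$. Taking the base point above $\infty$, we have
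$$\pi_m:=\pi_1(U_m)=\bar\pi_m\rtimes D,\qquad \bar\pi_m=\pi_1(\bar U_m),\quad D=\operatorname{Gal}(\bar k/k).$$
We call a continuous homomorphism $\rho:\pi_m\to G$ *geometric* if $\rho(\bar\pi_m)=G$, and *split* if $\rho(D)=1$. A geometric homomorphism defines a geometric $G$-extension of $k(t)$ unramified outside $S_m$. It is split exactly when $\infty$ splits completely in that extension.

**Lemma 1.1.2.** *Let $C$ be a smooth projective geometrically connected curve over $k$, and let $u:C\to\mathbf P^1$ be a finite map with exactly one geometric point above $\infty$. Then $\pi_1(\overline{u^{-1}U_m})\to\bar\pi_m$ is surjective.*

*Proof.* Otherwise the image lies in a proper open subgroup. Then $u$ factors through a surjection onto a connected étale cover of $\bar U_m$ of degree greater than $1$. This cover has more than one point above $\infty$, a contradiction. $\square$

In particular, for $m\mid m'$ the map $h_{m'/m}$ induces a map $\pi_{m'}\to\pi_m$ which sends $\bar\pi_{m'}$ onto $\bar\pi_m$ and is the identity on $D$. Hence:

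(1.1.3) *A geometric (resp. split) homomorphism on $\pi_m$ remains geometric (resp. split) on $\pi_{m'}$. For every finite $\pi_m$-module $B$, the map $H^1(\pi_m,B)\to H^1(\pi_{m'},B)$ is injective.*

**1.2.** *Primitive primes.* Let $N$ be a squarefree positive integer prime to $p$.

**Definition 1.2.1.** Let $f\ne t$ be a monic irreducible polynomial of degree $n$ over $k$, with root $\alpha\in\mathbf F_{q^n}$. We call $f$ *$N$-primitive* if $\alpha$ is not an $\ell$-th power in $\mathbf F_{q^n}$ for any prime $\ell\mid N$, and if moreover $q^n\equiv1\bmod 4$ when $N$ is even.

The first condition forces $q^n\equiv1\bmod N$. There are infinitely many $N$-primitive polynomials. Indeed, for any $n$ satisfying the congruences, we may take the minimal polynomial of a generator of $\mathbf F_{q^n}^\times$.

**Lemma 1.2.2.** *If $f$ is $N$-primitive and $m\mid N^\infty$, then $f(t^m)$ is irreducible.*

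*Proof.* It suffices to show that $t^m-\alpha$ is irreducible over $F=\mathbf F_{q^n}$. By [La, VI, Theorem 9.1], this holds if $\alpha\notin F^\ell$ for all primes $\ell\mid m$ and, when $4\mid m$, also $\alpha\notin-4F^4$. The first condition is assumed. If $4\mid m$, then $-1$ is a square in $F$. So $-4F^4\subset F^2$, and the second condition follows from the first. $\square$

From now on, $S$ consists of $N$-primitive primes and all levels $m$ divide $N^\infty$. Thus $|S_m|=|S|$. For $m\mid m'$, each point of $S_m$ has a single preimage in $S_{m'}$, which is unramified and has residue degree $m'/m$.

## 2. Central and wild embedding problems

**2.1.** *Cohomology with constant coefficients.* The next proposition supplies the generators and removes the obstructions.

**Proposition 2.1.1.** *Let $\ell\mid N$.*

(1) *If $N\mid m$, then for each $x\in S_m$ there is a character $\chi_x:\pi_m\to\mathbf F_\ell$ which is trivial on $D$ and is ramified at $x$ and nowhere else.*

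(2) *For every $m$, the pull-back $H^2(U_m,\mathbf F_\ell)\to H^2(U_{mN^2},\mathbf F_\ell)$ is zero.*

*Proof.* We use the Gysin sequence
$$H^1(U_m,\mathbf F_\ell)\to\bigoplus_{x\in S_m}H^0(x,\mathbf F_\ell(-1))\to H^2(\mathbf P^1_k,\mathbf F_\ell)\to H^2(U_m,\mathbf F_\ell)\to\bigoplus_{x\in S_m}H^1(x,\mathbf F_\ell(-1)).$$
It is compatible with the maps in the tower, since they are étale above $S_m$. Each residue field $k(x)$ contains the $\ell$-th roots of unity, so $\mathbf F_\ell(-1)$ is constant on $x$. By the Hochschild–Serre spectral sequence,
$$H^2(\mathbf P^1_k,\mathbf F_\ell)=H^2(\mathbf P^1_{\bar k},\mathbf F_\ell)^{\varphi}=\mathbf F_\ell(-1)^{\varphi},$$
and a self-map of $\mathbf P^1$ acts on this group as multiplication by its degree.

(1) Let $x$ lie above a point of $S$ of degree $n$, so that $\deg x=mn$. On the summand at $x$, the second arrow is the trace
$$a\longmapsto\sum_{j=0}^{mn-1}q^{-j}a=m\sum_{j=0}^{n-1}q^{-j}a=0 .$$
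Here we used $q^n\equiv1\bmod\ell$ and $\ell\mid m$. So some character has a nonzero residue at $x$ and zero residue elsewhere. We make it trivial on $D$ by subtracting a character which factors through $\pi_m\to D$.

(2) Let $\eta\in H^2(U_m,\mathbf F_\ell)$. Its residues are characters of order dividing $\ell$ of the absolute Galois groups of the finite fields $k(x)$. They vanish on the extensions of degree $N$. So the pull-back of $\eta$ to $U_{mN}$ has no residues, and comes from $H^2(\mathbf P^1_k,\mathbf F_\ell)$. A second pull-back along $h_N$ multiplies that group by $N$, and hence kills it. $\square$

**2.2.** *Cohomology with $p$-torsion coefficients.* The following lemma is standard. It rests on the theorem that $H^2(X,\mathcal F)=0$ for every affine noetherian $\mathbf F_p$-scheme $X$ and every $p$-torsion sheaf $\mathcal F$ [SGA4, X, Théorème 5.1].

**Lemma 2.2.1.** *Let $Z\ne0$ be a finite $\mathbf F_p[\pi_m]$-module. Then $H^2(\pi_m,Z)=0$, and the restriction $H^1(\pi_m,Z)\to H^1(D,Z)$ is surjective with infinite kernel.*

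*Proof.* The first assertion is immediate. Let $i:\Sigma\to U_m$ be the inclusion of a finite set of closed points. Applying the vanishing theorem to the kernel of $Z\to i_*i^*Z$, we see that
$$H^1(U_m,Z)\longrightarrow\bigoplus_{y\in\Sigma}H^1(y,Z)$$
is surjective. By Chebotarev's theorem, there are infinitely many points $y$ whose Frobenius acts trivially on $Z$, and for them $H^1(y,Z)\simeq Z$. Now let $\Sigma$ consist of $\infty$ and arbitrarily many such points. $\square$

**2.3.** *The lifting theorem.* We call a finite group $G$ *admissible* if $\delta(G)\le|S|$ and every prime $\ell\neq p$ dividing $|G|$ divides $N$. Quotients of admissible groups are admissible.

**Theorem 2.3.1.** *Let $G$ be admissible, and let $Z$ be a minimal normal subgroup which is central or is a $p$-group. Let $N\mid m$, and let $\rho:\pi_m\to G/Z$ be geometric. Then the pull-back of $\rho$ to $\pi_{mN^2}$ lifts to a geometric homomorphism into $G$. If $\rho$ is split, the lift may be taken split.*

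*Proof.* Write $\pi=\pi_{mN^2}$ and $\bar\pi=\bar\pi_{mN^2}$, and denote the pull-back again by $\rho$. There are two cases. In the *tame case*, $Z\simeq\mathbf F_\ell$ is central and $\ell\mid N$. In the *wild case*, $Z$ is an elementary abelian $p$-group.

The obstruction to lifting $\rho$ lies in $H^2(\pi,Z)$. In the tame case it is pulled back from $H^2(\pi_m,Z)$, so it vanishes by Proposition 2.1.1 (2). In the wild case it vanishes by Lemma 2.2.1. Let $\tilde\rho:\pi\to G$ be a lift. For any cocycle $c:\pi\to Z$, the twist $g\mapsto c(g)\tilde\rho(g)$ is another lift.

If $\rho$ is split, then $\tilde\rho|_D$ is a homomorphism $D\to Z$. It extends to a cocycle on $\pi$, by the projection $\pi\to D$ in the tame case and by Lemma 2.2.1 in the wild case. Twisting by the inverse of this cocycle, we may assume that $\tilde\rho$ is split.

Put $\Pi=\bar\pi\cap\ker\rho$ and $H=\tilde\rho(\bar\pi)$. Then $HZ=G$. Since $Z$ is abelian, $H\cap Z=\tilde\rho(\Pi)$ is normal in $G$. By the minimality of $Z$, a lift is therefore geometric if and only if it is nontrivial on $\Pi$. Suppose that $\tilde\rho(\Pi)=1$. It suffices to find a cocycle $c$ which is nonzero on $\Pi$, and which vanishes on $D$ if $\rho$ is split.

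In the tame case we have $G=H\times Z\simeq G/Z\times\mathbf F_\ell$. The $|S|$ characters $\chi_x$ of Proposition 2.1.1 (1) are linearly independent on $\bar\pi$, as their ramification shows. If they all vanished on $\Pi$, they would give $|S|$ independent characters of $\bar\pi/\Pi=G/Z$. Then $G$ would have $|S|+1$ independent characters of order $\ell$, contrary to $\delta(G)\le|S|$. So one of the $\chi_x$ serves as $c$.

In the wild case, the classes vanishing on $\Pi$ form the group $H^1(\pi/\Pi,Z)$. This group is finite, because $\pi/\Pi$ is topologically finitely generated. By Lemma 2.2.1, some class which restricts to zero on $D$ lies outside it. If $\rho$ is split, $D$ acts trivially on $Z$, so a cocycle in this class vanishes on $D$. $\square$

Starting from the trivial homomorphism on $\pi_N$ and following a chief series, we obtain

**Corollary 2.3.2.** *Let $G$ be admissible, with a chief series of length $\lambda$ each of whose factors is central or is a $p$-group. Then there is a split geometric homomorphism $\pi_m\to G$ for $m=N^{2\lambda+1}$.*

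Take for $N$ the product of the primes $\ell\ne p$ dividing $|G|$, and let $|S|=\delta(G)$. Then Corollary 2.3.2 and Lemma 1.1.1 prove $(*)$ for all nilpotent groups.

## 3. The Iwasawa module of a local system

**3.1.** *A free module with a semilinear Frobenius.* In this section we fix a level $m$ and a prime $\ell\mid N$, and we write $X_n=U_{m\ell^n}$. For a finite $\pi_m$-module $B$ of $\ell$-power order, we put
$$H^i_\infty(B)=\varinjlim_n H^i(X_n,B).$$
A short exact sequence of such modules gives a long exact sequence of these groups.

Let $V$ be a finite $\mathbf F_\ell[\pi_m]$-module such that
$$V^{\bar\pi_m}=0\qquad\text{and}\qquad D\text{ acts trivially on }V.\tag{3.1.1}$$
We define
$$\mathcal H=\varinjlim_n H^1(\bar X_n,V),\qquad M=\operatorname{Hom}(\mathcal H,\mathbf F_\ell).$$
The group $\operatorname{Gal}(\bar k(t^{1/\ell^\infty})/k(t))=\mathbf Z_\ell(1)\rtimes\operatorname{Gal}(\bar k/k)$ acts on both. Let $\gamma$ be a generator of $\mathbf Z_\ell(1)$ and put $T=\gamma-1$. Then $M$ is a compact module over $\Omega=\mathbf F_\ell[[T]]$. The Frobenius $\varphi$ acts on $M$ semilinearly, with respect to the automorphism of $\Omega$ given by
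$$\varphi(T)=(1+T)^q-1 .$$

**Proposition 3.1.2.** (1) *$M$ is a free $\Omega$-module of finite rank.*

(2) *$M/TM$ contains a subspace of dimension $\dim_{\mathbf F_\ell}V$ on which $\varphi$ acts as multiplication by $q$.*

(3) *$H^1_\infty(V)$ is dual to $M/(\varphi-1)M$, and $H^2_\infty(V)$ is dual to $M^\varphi$.*

*Proof.* Put $X_n^\times=X_n\setminus\{0,\infty\}$. The curves $\bar X_n$ and $\bar X_n^\times$ have no $H^0$ with coefficients in $V$, by (3.1.1) and Lemma 1.1.2. They have no $H^2$, because they are affine. So we have the residue sequence
$$0\to H^1(\bar X_n,V)\to H^1(\bar X_n^\times,V)\to V_0(-1)\oplus V_\infty(-1)\to0,\tag{3.1.3}$$
where $V_0$ and $V_\infty$ are the stalks. Passing from $n$ to $n+1$ multiplies the residues by the ramification index $\ell$. Hence $\mathcal H=\varinjlim H^1(\bar X_n^\times,V)$.

The curves $\bar X_n^\times$ form an étale $\mathbf Z_\ell(1)$-tower over $\bar X_0^\times$. Its Hochschild–Serre spectral sequence has only one nonzero row, and gives
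$$\ker(T\mid\mathcal H)\simeq H^1(\bar X_0^\times,V),\qquad \mathcal H/T\mathcal H\simeq H^2(\bar X_0^\times,V)=0 .$$
The first isomorphism commutes with $\varphi$. Dually, $M/TM$ is finite and $T$ is injective on $M$. So $M$ is finitely generated by Nakayama's lemma and is torsion-free, which proves (1).

By (3.1.3) with $n=0$, the dual of $V_\infty(-1)$ is a subspace of $M/TM$. Since $D$ acts trivially on $V$, the Frobenius acts on this subspace as multiplication by $q$. This proves (2).

Finally, the Hochschild–Serre spectral sequences of $\bar X_n\to X_n$ give $H^1_\infty(V)=\mathcal H^\varphi$ and $H^2_\infty(V)=\mathcal H/(\varphi-1)\mathcal H$. This proves (3). $\square$

**3.2.** *Classes and obstructions.* We do not claim that $H^2_\infty(V)$ vanishes. Instead we show that if it does not, then $H^1_\infty(V)$ is infinite.

**Theorem 3.2.1.** *Under the assumption* (3.1.1), *one of the following holds.*

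(a) *$H^2_\infty(V)=0$ and $\dim_{\mathbf F_\ell}H^1_\infty(V)\ge\dim_{\mathbf F_\ell}V$.*

(b) *$H^2_\infty(V)$ is finite and $H^1_\infty(V)$ is infinite.*

*Proof.* All dimensions are over $\mathbf F_\ell$. On the finite space $M/T^aM$, the kernel and the cokernel of $\varphi-1$ have the same dimension. So Proposition 3.1.2 (3) gives
$$\dim H^1_\infty(V)\ \ge\ \dim\,(M/T^aM)^\varphi\qquad(a\ge1).\tag{3.2.2}$$
Choose $j\ge0$ with $q^{j+1}\equiv1\bmod\ell$. We have $\varphi(T)\equiv qT\bmod T^2$. Therefore multiplication by $T^j$ carries the subspace in Proposition 3.1.2 (2) injectively into $(M/T^{j+1}M)^\varphi$. Thus $\dim H^1_\infty(V)\ge\dim V$, and (a) holds if $M^\varphi=0$.

Next we show that $M^\varphi$ is always finite. The fixed field of $\varphi$ in $\mathbf F_\ell((T))$ is $\mathbf F_\ell$. Otherwise it would contain a nonzero element $z$ of positive valuation. As $\mathbf F_\ell((T))$ is finite over $\mathbf F_\ell((z))$, the automorphism $\varphi$ would have finite order. But $q$ has infinite order in $\mathbf Z_\ell^\times$.

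It follows that $\mathbf F_\ell$-independent elements of $M^\varphi$ are independent over $\mathbf F_\ell((T))$. Indeed, take a shortest linear relation among them, with one coefficient equal to $1$. Applying $\varphi$ and subtracting shows that all its coefficients are fixed by $\varphi$, a contradiction. Hence $\dim M^\varphi\le\operatorname{rank}_\Omega M$.

Finally, suppose that $0\ne v\in M^\varphi$, and let $i$ be the largest integer with $v\in T^iM$. Since $M$ is free, the map $\omega\mapsto\omega v$ gives an embedding
$$\mathbf F_\ell[\mathbf Z/\ell^n\mathbf Z]=\Omega/T^{\ell^n}\Omega\ \hookrightarrow\ M/T^{i+\ell^n}M$$
which commutes with $\varphi$. On the left, $\varphi$ permutes the basis $\mathbf Z/\ell^n\mathbf Z$ by multiplication by $q$. There are at least $n+1$ orbits, because elements of different orders lie in different orbits. By (3.2.2), $\dim H^1_\infty(V)\ge n+1$ for every $n$. So (b) holds. $\square$

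**Corollary 3.2.3.** *Suppose in addition that $V$ is simple, with endomorphism field $E$. Let $B$ be a finite $\pi_m$-module all of whose composition factors are isomorphic to $V$. Let $B\to V^s$ be a surjection, where $s\le\dim_EV$. Then there is a class in $H^1_\infty(B)$ whose $s$ components in $H^1_\infty(V)$ are linearly independent over $E$.*

*Proof.* Let $B'$ be the kernel of $B\to V^s$. We have the exact sequence
$$H^1_\infty(B)\longrightarrow H^1_\infty(V)^s\longrightarrow H^2_\infty(B').$$
In case (a), $H^2_\infty(B')=0$ by induction on the length of $B'$. So the first map is surjective, and $\dim_EH^1_\infty(V)\ge s$.

In case (b), $H^2_\infty(B')$ is finite by the same induction. So the image of the first map has finite index, and contains $W^s$ for some subgroup $W$ of finite index in $H^1_\infty(V)$. Since $W$ is infinite and $E$ is finite, $W$ contains $s$ elements independent over $E$. $\square$

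## 4. Minimal ramification for abelian-by-nilpotent groups

**4.1.** *Abelian kernels.* We first separate the central part of an abelian kernel from the rest.

**Lemma 4.1.1.** *Let $A$ be an abelian normal subgroup of a finite group $G$, with $G/A$ nilpotent. Then $A=\bigoplus_VA_V$, where $V$ runs over simple $G/A$-modules and all composition factors of $A_V$ are isomorphic to $V$. Let $B$ be the sum of those $A_V$ for which the action on $V$ is nontrivial, and put $\Gamma=G/B$. Then $\Gamma$ is nilpotent and $G\simeq B\rtimes\Gamma$. Moreover $H^1(\Gamma,V)=0$ for every $V$ occurring in $B$.*

*Proof.* Fix a prime $b$, and write $G/A=\Delta_b\times\Delta'$ with $\Delta_b$ the Sylow $b$-subgroup. The simple $\mathbf F_b[G/A]$-modules are the simple $\mathbf F_b[\Delta']$-modules. They correspond to the primitive central idempotents of $\mathbf Z_b[\Delta']$, which are central in $\mathbf Z_b[G/A]$. These idempotents decompose the $b$-part of $A$ as stated.

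All chief factors of $\Gamma$ inside $A/B$ are central, so $\Gamma$ is nilpotent. Let $V$ occur in the $b$-part of $B$. The prime-to-$b$ part of $\Gamma$ is a normal subgroup of order prime to $b$, and it has no nonzero fixed vector in $V$ or in $A_V$. So $H^i(\Gamma,V)=H^i(\Gamma,A_V)=0$ for all $i$. In particular $H^2(\Gamma,B)=0$, and the extension splits. $\square$

**Proposition 4.1.2.** *Let $G$ and $A$ be as in Lemma 4.1.1. Suppose that $G$ is admissible, that $p\nmid|A|$, and that $A$ is generated by one conjugacy class of $G$. Then there is a geometric homomorphism $\pi_{m'}\to G$ for some level $m'$ divisible by $N$.*

*Proof.* Write $G=B\rtimes\Gamma$. By Corollary 2.3.2, there is a split geometric homomorphism $\rho:\pi_m\to\Gamma$ with $N\mid m$. Through $\rho$, every simple module $V$ occurring in $B$ satisfies (3.1.1).

Fix such a $V$, of characteristic $\ell$, and put $E=\operatorname{End}_\Gamma V$. The module $A_V$ is a quotient of $A$, so it is cyclic. Its largest semisimple quotient $V^s$ is therefore a quotient of the image $\operatorname{End}_EV$ of the group ring. This gives $s\le\dim_EV$. By Corollary 3.2.3, at some level $m\ell^n$ there is a class $c_V$ with coefficients in $A_V$ whose components $c_{V,1},\dots,c_{V,s}$ are independent over $E$.

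Pull all the classes $c_V$ back to a common level $m'$. By (1.1.3), their components remain independent. Let $c:\pi_{m'}\to B$ be a cocycle representing $\sum_Vc_V$, and put
$$\tilde\rho=(c,\rho):\pi_{m'}\longrightarrow B\rtimes\Gamma .$$
The group $H=\tilde\rho(\bar\pi_{m'})$ maps onto $\Gamma$, so $H\cap B$ is a submodule of $B$.

Suppose that $H\cap B\ne B$. Then $H\cap B$ is killed by a surjection $\theta:B\to V$ onto a simple module. The image of $H$ in $V\rtimes\Gamma$ is a complement to $V$. So the restriction of $\theta\circ c$ to $\bar\pi_{m'}$ is inflated from $\Gamma$, and it is a coboundary because $H^1(\Gamma,V)=0$. The restriction $H^1(\pi_{m'},V)\to H^1(\bar\pi_{m'},V)$ is injective, since $V^{\bar\pi_{m'}}=0$. Hence the class of $\theta\circ c$ is zero.

On the other hand, $\theta$ factors through the quotient $V^s$ of $A_V$. So this class is a nontrivial $E$-linear combination of $c_{V,1},\dots,c_{V,s}$, a contradiction. Therefore $H=G$. $\square$

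**4.2.** *The main theorem.* We can now prove the theorem of the Introduction in a precise form.

**Theorem 4.2.1.** *Let $G\ne1$ be a finite group with normal subgroups $R\subset A$ satisfying* (i), (ii) *and* (iii) *of the Introduction. Let $N$ be the product of the primes $\ell\ne p$ dividing $|G|$, and let $f_1,\dots,f_{\delta(G)}$ be any distinct $N$-primitive polynomials. Then, for some $m\mid N^\infty$, there is a geometric $G$-extension of $\mathbf F_q(t)$ whose ramified primes are exactly*
$$f_1(t^m),\ \dots,\ f_{\delta(G)}(t^m).$$
*In particular, $r_q(G)=\delta(G)$.*

*Proof.* Let $S$ be the set of the $f_i$, so that $G$ is admissible. Replacing $R$ by the inverse image of the $p$-part of $A/R$, we may assume that $p\nmid|A/R|$. Proposition 4.1.2 gives a geometric homomorphism onto $G/R$ at a level divisible by $N$. By (i), we may apply Theorem 2.3.1 to each chief factor inside $R$ in turn. We obtain a geometric homomorphism $\pi_m\to G$.

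The corresponding extension is unramified outside $S_m$. By Lemma 1.2.2, this set consists of the $\delta(G)$ primes $f_i(t^m)$. By Lemma 1.1.1, all of them ramify. $\square$

**Corollary 4.2.2.** *For every $q$, the equality $r_q(G)=\delta(G)$ holds for each nontrivial finite group $G$ of the following kinds.*

(1) *$G$ is nilpotent.*

(2) *$G$ is generated by two elements and has an abelian normal subgroup with nilpotent quotient.*

*The second class contains all metacyclic groups, and hence all dihedral groups and all groups of squarefree order.*

*Proof.* For (1), take $R=A=1$. For (2), write $G=B\rtimes\Gamma$ as in Lemma 4.1.1. It suffices to show that $B$ is a cyclic $\Gamma$-module, for then we may take $R=1$ and $A=B$.

Let $V^s$ be a quotient of $B$, with $V$ simple and $E=\operatorname{End}_\Gamma V$. The free group $F$ of rank $2$ maps onto $V^s\rtimes\Gamma$. The $s$ resulting classes in $H^1(F,V)$ are independent over $E$. Otherwise $F$ would map into a complement of $V$ in some quotient $V\rtimes\Gamma$. Since $V^F=0$, we have $\dim_EH^1(F,V)=\dim_EV$, and so $s\le\dim_EV$. Thus the largest semisimple quotient of $B$ is cyclic. By Nakayama's lemma, so is $B$. $\square$

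## 5. Other function fields and examples

**5.1.** *Function fields with a rational place.* The level $m$ in Corollary 2.3.2 does not depend on $S$. We may therefore choose the primes after the covering has been fixed, and this allows us to replace the line by another curve.

We use the following form of Chebotarev's theorem [FJ, §6.4]. Let $w:C\to\mathbf P^1$ be a finite separable map of curves over $k$, and let $\sigma$ be an element of its geometric monodromy group. Let $n$ be a large multiple of the degree of the constant field of its Galois closure. Then the Frobenius at $\alpha$ is conjugate to $\sigma$ for at least $cq^n$ unramified points $\alpha\in\mathbf F_{q^n}$, where $c>0$ is independent of $n$.

**Theorem 5.1.1.** *Let $K$ be a global function field with constant field $k$, having a place $P$ of degree one. Let $G$ be a finite group each of whose chief factors is central or is a $p$-group, for example a nilpotent group. Then $K$ has a geometric $G$-extension in which $P$ splits completely and at most $\delta(G)$ places ramify. If the prime-to-$p$ part of $|G^{ab}|$ is greater than $1$ and prime to the class number of $K$, no geometric $G$-extension has fewer than $\delta(G)$ ramified places.*

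*Proof.* Let $C$ be the curve of $K$. Let $N$ be the product of the primes $\ell\neq p$ dividing $|G|$, and let $m=N^{2\lambda+1}$ as in Corollary 2.3.2. By the Riemann–Roch theorem, there is $u\in K$ whose only pole is $P$, of order $e$ prime to $p$. The map $w=h_m\circ u$ has degree $em$ and is totally and tamely ramified above $\infty$. So it is separable, and its geometric monodromy group contains a cycle of length $em$.

Take $n$ large and as above, with $q^n\equiv1\bmod4$ if $N$ is even. Only $O(q^{n/2})$ elements of $\mathbf F_{q^n}$ have degree less than $n$ over $k$. Hence there is a set $S$ of $\delta(G)$ closed points of degree $n$, different from $0$ and $\infty$, each of which is inert under $w$. For $\ell\mid N$, the map $w$ factors through $h_\ell$, so these points are inert under $h_\ell$. They are therefore $N$-primitive.

Corollary 2.3.2 gives a split geometric homomorphism $\pi_m\to G$. Pull the corresponding cover back along $u$. By Lemma 1.1.2, it stays geometrically connected. It is split at $P$ and is unramified outside $w^{-1}(S)$, which consists of $\delta(G)$ places.

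For the last assertion, recall from class field theory that the degree of an unramified geometric abelian extension of $K$ divides the class number. So, in any geometric $G$-extension, the inertia groups generate the prime-to-$p$ part of $G^{ab}$. We conclude as in Lemma 1.1.1. $\square$

**5.2.** *Examples.*

1. Let $q=2$ and $N=3$. The polynomials $t^2+t+1$ and $t^4+t+1$ are $3$-primitive. By Corollary 2.3.2, every group of order $3^\lambda$ on two generators is a geometric Galois group over $\mathbf F_2(t)$, unramified outside the two primes
$$t^{2m}+t^m+1,\qquad t^{4m}+t^m+1\qquad(m=3^{2\lambda+1}).$$

2. Let $q=3$ and $N=2$. The roots of the irreducible polynomials $t^2\pm t-1$ have norm $-1$, so they are not squares in $\mathbf F_9$. Hence every group of order $2^\lambda$ on two generators is a geometric Galois group over $\mathbf F_3(t)$, unramified outside the two primes
$$t^{2m}+t^m-1,\qquad t^{2m}-t^m-1\qquad(m=2^{2\lambda+1}).$$

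3. Let $n\ge3$ be odd. By Corollary 4.2.2, the dihedral group of order $2n$ occurs over every $\mathbf F_q(t)$ with a single ramified prime. Suppose that $p\nmid2n$. An inertia group is then cyclic and its conjugates generate the whole group, so it is generated by a reflection. The extension is therefore unramified over its quadratic subfield. Thus $\mathbf F_q(t)$ has a quadratic extension with one ramified prime whose group of divisor classes of degree zero has an element of order $n$.
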